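\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\VB}{\mathcal{VB}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\hat}[1]{\widehat{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[$\VB$-algebroids and the structure equation]{$\VB$-algebroids, flat superconnections, \\ and the structure equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gracia-Saz and Mehta proved that $\VB$--algebroids are classified by flat Lie algebroid superconnections on $2$-term graded vector bundles. We give a short, self-contained proof. A decomposed double vector bundle carries a tautological form, and the superconnection of a $\VB$--algebroid is the only one for which this form is closed. Differentiating this equation identifies the Jacobi identity with flatness. Pulling it back describes morphisms and changes of decomposition. We also recover the classification of regular $\VB$--algebroids from a single idempotent.
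\end{abstract}
\maketitle

\section{Introduction}

A Lie algebroid $A \to M$ generally has no adjoint representation on a vector bundle. One substitute is geometric: the tangent bundle $TA$ is a $\VB$--algebroid, that is, a double vector bundle with a compatible Lie algebroid structure. Another is algebraic: $A[1] \oplus TM$ carries a flat $A$-superconnection, or representation up to homotopy \cite{ac}. The main theorem of Gracia-Saz and Mehta \cite[Theorems 4.11 and 4.14]{gm} says that the two kinds of object always agree: \emph{$\VB$--algebroids over $A$, up to isomorphism, correspond bijectively to flat $2$-term $A$-superconnections, up to gauge equivalence.}

In \cite{gm}, the four components of the superconnection are extracted from an auxiliary ``fat'' Lie algebroid and its representations. Flatness and the effect of a change of decomposition are checked one component at a time. The converse is obtained by identifying the dual superconnection with part of the Lie algebroid differential. Drummond, Jotz Lean, and Ortiz \cite{djo} extended the correspondence to morphisms, and Obster \cite{obster} has recently recast it in terms of fat extensions.

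The shortest account that we know is the outline by Bruce, Grabowski, and Vitagliano \cite[\S 2.4]{bgv}, which develops \cite[\S 4.6]{gm}; see also \cite{cd}. It starts from the description of $\VB$--algebroids by homogeneity structures \cite{bch}. The forms of weight one are then a Lie algebroid module, which a splitting theorem and Mehta's theory of modules \cite{mehta} turn into a gauge class of superconnections on the dual bundle. To reach the theorem as stated in \cite{gm}, one must still reverse this construction and dualize both the operator and the gauge transformations.

We also work with differentials, but we replace this chain of constructions by one equation. A decomposed double vector bundle $D$ with side $E$ and core $C$ has a tautological form $\tau$ with values in $C[1] \oplus E$. We say that a differential on $D$ and a superconnection $\cD$ correspond when
\[
\cD\tau = 0.
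\]
This \emph{structure equation} can be solved for either unknown. Applying $\cD$ again shows that one of them squares to zero exactly when the other does. Since $\tau$ pulls back to $u\tau$ under a morphism, the gauge law $\cD \mapsto u \cD u^{-1}$ follows as well, and so does the equivalence of categories. No fat algebroid, homogeneity structure, module theory, or dualization is needed. Beyond the definitions, we quote only the description of an arbitrary Lie algebroid by its differential. In particular, we prove that decompositions exist.

The structure equation is modelled on Cartan's equations for a linear connection (Example \ref{ex:cartan}). The underlying idea that a representation is a fibrewise linear differential is due to Va\u{\i}ntrob \cite{vaintrob}, and Lemma \ref{lemma:linear} is a coordinate form of the criterion in \cite[\S 3.5]{gm}. The results themselves are those of \cite{gm} and \cite{djo}. Our contribution is the route to them.

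\subsection*{Structure of the paper}
\begin{itemize}
\item In \S\ref{sec:dvb} we recall double vector bundles and decompose them.
\item In \S\ref{sec:objects} we define the two kinds of object to be compared.
\item In \S\ref{sec:structure} we introduce the structure equation and prove the main result, Theorem \ref{thm:main}.
\item In \S\ref{sec:regular} we apply it to classify regular $\VB$--algebroids.
\end{itemize}

\section{Background: Double vector bundles}\label{sec:dvb}

\subsection{Definitions}
A \emph{double vector bundle} (DVB) is a commutative square of vector bundles
\[
\xymatrix{D \ar^{q_E}[r] \ar_{q_A}[d] & E \ar^{q}[d] \\ A \ar[r] & M}
\]
in which the projection, zero section, addition $+_A$, and scalar multiplications $t\cdot_A$ of $D \to A$ are morphisms of horizontal vector bundles, covering the corresponding maps of $E \to M$. The condition is symmetric in $A$ and $E$; see \cite[Chapter 9]{mackenzie}. We write $\tilde 0_e$ for the zero vector of $D \to E$ over $e$.

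Let $D|_M$ be the restriction of $D \to E$ to the zero section. The bundle map $q_A : D|_M \to A$ is onto, since the zero section of $D \to A$ splits it. Its kernel is the \emph{core} $C$, on which the two vector bundle structures of $D$ agree.

A \emph{morphism} of DVBs is a map that is a vector bundle morphism for both structures. All of our morphisms induce the identity on $A$. A \emph{decomposition} of $D$ is an isomorphism $D \to A \oplus E \oplus C$ that also induces the identity on $E$ and $C$. Here the operations over $E$ act on the components $(a,c)$, and those over $A$ act on $(e,c)$.

\subsection{Decompositions}
The following fact is well known \cite{gr,gm}. Proving it by linearization is an idea of Meinrenken and Pike \cite[Appendix A]{mp}.

\begin{prop}\label{prop:decomp}
Every DVB has a decomposition.
\end{prop}
\begin{proof}
Extend a projection $D|_M \to C$ to a section of $\Hom(D, q^*C)$ over $E$. This gives a map $k : D \to C$ that is linear over $E$ and is the identity on the core. Put
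\[
\kappa(d) := \frac{\mathrm d}{\mathrm dt}\Big|_{t=0} k(t \cdot_A d).
\]
The map $\kappa$ is linear over $E$, because $k$ and $t\cdot_A$ are. It is linear over $A$, because on each fibre of $D \to A$ it is the derivative of $k$ at the origin. It is still the identity on $C$. Thus $(q_A,q_E,\kappa): D \to A \oplus E \oplus C$ is a morphism inducing the identity on $A$, $E$, and $C$.

Suppose that $d$ lies over $e \in E$ and that $q_A(d) = 0$ and $\kappa(d) = 0$. Then $d -_A \tilde 0_e$ is a core element killed by $\kappa$, so $d = \tilde 0_e$. Our morphism is therefore injective on the fibres over $E$. These have dimension $\rank A + \rank C$ on both sides, so it is an isomorphism.
\end{proof}

\begin{lemma}\label{lemma:maps}
The morphisms $A \oplus E \oplus C \to A \oplus E' \oplus C'$ are the maps
\begin{equation}\label{eq:psi}
\Psi(a,e,c) = (a,\; u_E e,\; u_C c - \sigma_a e),
\end{equation}
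where $u_E : E \to E'$ and $u_C : C \to C'$ are bundle maps and $\sigma \in \Gamma(A^* \otimes \Hom(E,C'))$.
\end{lemma}
\begin{proof}
The second component of a morphism depends only on $e$, and linearly. The third component $f$ is linear in $(a,c)$ and in $(e,c)$. Hence $f(a,0,0) = 0$ and
\[
f(a,e,c) = f(a,e,0) + f(a,0,c) = f(a,e,0) + f(0,0,c),
\]
where $f(a,e,0)$ is bilinear. The converse is clear.
\end{proof}

\subsection{Sections and horizontal lifts}\label{sec:lifts}
A section of $D \to E$ is \emph{linear}, covering $X \in \Gamma(A)$, if it is a bundle morphism from $E \to M$ to $D \to A$ over $X$. Each $\alpha \in \Gamma(C)$ defines a \emph{core section} $e \mapsto \alpha +_A \tilde 0_e$, again denoted by $\alpha$. In a decomposition, the linear sections are the maps $e \mapsto (X, e, \phi e)$ with $\phi \in \Gamma(\Hom(E,C))$, and the core sections are the maps $e \mapsto (0,e,\alpha)$. We identify $\phi$ with the linear section $e \mapsto (0,e,\phi e)$.

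A \emph{horizontal lift} is a $C^\infty(M)$-linear choice of a linear section $\hat X$ covering each $X \in \Gamma(A)$. A decomposition gives the lift $\hat X(e) = (X,e,0)$, and any other lift is $\hat X + \sigma_X$ for a unique $\sigma$. By Lemma \ref{lemma:maps}, any other decomposition is obtained by composing the given one with
\begin{equation}\label{eq:change}
(a,e,c) \mapsto (a,e,c-\sigma_a e)
\end{equation}
for a unique $\sigma$, and its lift is $\hat X + \sigma_X$. So horizontal lifts and decompositions are the same choice.

\section{\texorpdfstring{$\VB$}{VB}-algebroids and superconnections}\label{sec:objects}

For a vector bundle $V$, let $\Omega(V) := \Gamma(\bigwedge V^*)$. We use the following standard fact \cite{vaintrob}. The formulas
\begin{equation}\label{eq:koszul}
df(U) = \rho(U)f, \qquad d\zeta(U,W) = \rho(U)\zeta(W) - \rho(W)\zeta(U) - \zeta([U,W]),
\end{equation}
for functions $f$ and $1$-forms $\zeta$, give a bijection between Lie algebroid structures on $V$ and degree $1$ derivations $d$ of $\Omega(V)$ with $d^2 = 0$. A bundle map is a Lie algebroid morphism if and only if its pullback commutes with the differentials.

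From now on, $A \to M$ is a Lie algebroid with anchor $\rho_A$ and differential $d_A$.

\subsection{\texorpdfstring{$\VB$}{VB}-algebroids}

\begin{dfn}\label{dfn:vb}
A \emph{$\VB$--algebroid over $A$} is a DVB with a Lie algebroid structure on $D \to E$ satisfying the following conditions.
\begin{enumerate}
\item The anchor $\rho$ is a bundle morphism from $D \to A$ to $TE \to TM$ over $\rho_A$.
\item The bracket of linear sections covering $X$ and $Y$ is linear and covers $[X,Y]$. The bracket of a linear and a core section is a core section. The bracket of two core sections is zero.
\end{enumerate}
A \emph{morphism} is a morphism of DVBs that is also a Lie algebroid morphism.
\end{dfn}

\begin{rmk}
In \cite{gm}, the Lie algebroid structure of $A$ is induced rather than prescribed. This makes no difference: by the Leibniz rule, the linear sections covering $0$ form an ideal among all linear sections, so the bracket always descends to $\Gamma(A)$.
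\end{rmk}

Let $D = A \oplus E \oplus C$, and let $\Omega(D)$ be the algebra of forms of $D \to E$. It contains $\Omega(A)$ by pullback. Choose local frames $X_i$, $\varepsilon_p$, $\alpha_j$ of $A$, $E$, $C$, with dual frames $\xi^i$, $e^p$, $c^j$. Locally, $\Omega(D)$ is the exterior algebra on the $\xi^i$ and $c^j$, with coefficients that are smooth functions of the base point and the $e^p$. Call a form \emph{linear} if it is an $\Omega(A)$-linear combination of the $e^p$ and $c^j$. Call a function on $E$ \emph{basic} if it is pulled back from $M$.

\begin{lemma}\label{lemma:linear}
A Lie algebroid structure on $D \to E$ is a $\VB$--algebroid over $A$ if and only if its differential $d_D$ extends $d_A$ and the forms $d_D e^p$ and $d_D c^j$ are linear.
\end{lemma}
\begin{proof}
Let $\zeta$ be any of the $\xi^k$ or $c^k$. In the frame $\hat X_i, \alpha_j$, formula \eqref{eq:koszul} reads
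\begin{align}
d_D e^p &= \sum_i \big(\rho(\hat X_i) e^p\big)\, \xi^i + \sum_j \big(\rho(\alpha_j) e^p\big)\, c^j, \label{eq:de}\\
-d_D \zeta &= \sum_{i<l} \zeta([\hat X_i,\hat X_l])\, \xi^i \xi^l + \sum_{i,j} \zeta([\hat X_i,\alpha_j])\, \xi^i c^j + \sum_{j<l} \zeta([\alpha_j,\alpha_l])\, c^j c^l. \label{eq:dc}
\end{align}
The fibre coordinates of $TE \to TM$ are $e^p$ and $de^p$. So condition (1) says that $d_D = d_A$ on basic functions and that \eqref{eq:de}, as a function on $D$, is linear in $(e,c)$. The latter means that $d_D e^p$ is a linear form.

Assume (1). Then $\rho(\hat X_i)$ preserves basic functions and linear functions, while $\rho(\alpha_j)$ kills basic functions and sends linear functions to basic ones. Core sections are sums of terms $f\alpha_j$, and linear sections are sums of terms $f \hat X_i$ and $\ell \alpha_j$, with $f$ basic and $\ell$ linear. By the Leibniz rule, (2) therefore holds as soon as it holds on the frame.

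On the frame, (2) says that the three brackets in \eqref{eq:dc} have $A$-components $[X_i,X_l]$, $0$, $0$, and that their $C$-components are respectively linear, basic, and zero. The first statement is $d_D \xi^k = d_A \xi^k$, and the second is the linearity of $d_D c^k$.
\end{proof}

\subsection{Superconnections}
Let $\cE := C[1] \oplus E$, with $C$ in degree $-1$ and $E$ in degree $0$. We grade $\Omega(A;\cE) := \Omega(A) \otimes_{C^\infty(M)} \Gamma(\cE)$ by total degree.

\begin{dfn}
An \emph{$A$-superconnection} on $\cE$ is a degree $1$ operator $\cD$ on $\Omega(A;\cE)$ with $\cD(\omega\eta) = (d_A\omega)\eta + (-1)^{|\omega|}\omega\,\cD\eta$ for $\omega \in \Omega(A)$. It is \emph{flat} if $\cD^2 = 0$. A \emph{morphism} from $\cD$ to $\cD'$ is an $\Omega(A)$-linear map $u$ of degree $0$ with $u\cD = \cD' u$.
\end{dfn}

For degree reasons,
\[
\cD\alpha = \partial\alpha + \nabla^c\alpha, \qquad \cD\varepsilon = \nabla^s\varepsilon + \Omega\varepsilon \qquad (\alpha \in \Gamma(C),\ \varepsilon \in \Gamma(E)),
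\]
where $\partial : C \to E$ is a bundle map, $\nabla^c$ and $\nabla^s$ are $A$-connections, and $\Omega \in \Omega^2(A;\Hom(E,C))$. Write $F_{X,Y} := \nabla_{[X,Y]} - [\nabla_X,\nabla_Y]$ for curvature, and $d^\nabla$ for the covariant differential on $\Hom(E,C)$-valued forms. The four components of the equation $\cD^2 = 0$ are
\begin{equation}\label{eq:flat}
\partial \nabla^c_X = \nabla^s_X \partial, \qquad F^c_{X,Y} = \Omega_{X,Y}\partial, \qquad F^s_{X,Y} = \partial\,\Omega_{X,Y}, \qquad d^\nabla \Omega = 0.
\end{equation}

Similarly, an $\Omega(A)$-linear map $\Omega(A;\cE) \to \Omega(A;\cE')$ of degree $0$ has the form
\begin{equation}\label{eq:u}
u = u_E + u_C + \sigma,
\end{equation}
with $u_E$, $u_C$, $\sigma$ as in Lemma \ref{lemma:maps}. Having degree $0$, the term $\sigma$ acts without a sign: $\sigma(\omega\varepsilon) = \omega \wedge \sigma\varepsilon$. We call $u_E + u_C$ the \emph{leading part} of $u$. If the leading part is invertible, then so is $u$, by triangularity. If it is the identity, then $u = 1 + \sigma$ is a \emph{gauge transformation}, and $\cD$ and $u\cD u^{-1}$ are \emph{gauge equivalent}.

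\section{The structure equation}\label{sec:structure}

\subsection{The tautological form}
Let $D = A \oplus E \oplus C$, and put
\[
\Omega(D;\cE) := \Omega(D) \otimes_{C^\infty(M)} \Gamma(\cE) = \Omega(D) \otimes_{\Omega(A)} \Omega(A;\cE).
\]
The identity of $E$ is an $E$-valued $0$-form $\mathbf e$ on $D$, and the projection $D \to C$ is a $C$-valued $1$-form $\mathbf c$. The \emph{tautological form} is
\[
\tau := \mathbf e - \mathbf c \in \Omega(D;\cE),
\]
of total degree $0$. If $s_\mu$ runs through the local frame $\varepsilon_p, \alpha_j$, then $\tau = \sum y^\mu s_\mu$, where $y^\mu$ runs through $e^p, -c^j$. Two properties of the $y^\mu$ are evident from the local description of $\Omega(D)$.
\begin{enumerate}
\item[(a)] They are linearly independent over $\Omega(A)$.
\item[(b)] A derivation of $\Omega(D)$, or a derivation along a pullback map, is determined by its values on $\Omega(A)$ and on the $y^\mu$. Any forms $\delta y^\mu$ of degree $|y^\mu|+1$ define a derivation $\delta = d_A + \sum (\delta y^\mu)\,\partial/\partial y^\mu$ that extends $d_A$.
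\end{enumerate}

Given a degree $1$ derivation $\delta$ of $\Omega(D)$ that extends $d_A$, a superconnection $\cD$ extends to $\Omega(D;\cE)$ by the Leibniz rule:
\[
\cD_\delta(\omega\eta) := (\delta\omega)\eta + (-1)^{|\omega|}\omega\,\cD\eta \qquad (\omega \in \Omega(D),\ \eta \in \Omega(A;\cE)).
\]

\begin{dfn}
The \emph{structure equation} for the pair $(\delta,\cD)$ is $\cD_\delta \tau = 0$. In a local frame, it reads
\begin{equation}\label{eq:structure}
\sum (\delta y^\mu)\, s_\mu + \sum (-1)^{|y^\mu|}\, y^\mu\, \cD s_\mu = 0.
\end{equation}
\end{dfn}

\subsection{The correspondence}

\begin{prop}\label{prop:objects}
The structure equation defines a bijection between $\VB$--algebroid structures on $A \oplus E \oplus C$ over $A$ and flat $A$-superconnections on $C[1] \oplus E$.
\end{prop}
\begin{proof}
Given $\cD$, equation \eqref{eq:structure} prescribes the $\delta y^\mu$, and they are linear. By (b), it has a unique solution $\delta$. Given $\delta$ with linear $\delta y^\mu$, equation \eqref{eq:structure} prescribes the $\cD s_\mu$ by (a), so it has a unique solution $\cD$. In both cases the local solutions glue, because they are unique and the equation does not depend on the frame.

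For a corresponding pair, applying $\cD_\delta$ once more gives
\[
0 = \cD_\delta^2\tau = \sum (\delta^2 y^\mu)\, s_\mu + \sum y^\mu\, \cD^2 s_\mu.
\]
Since $\delta^2$ is a derivation that vanishes on $\Omega(A)$, the first sum is zero if and only if $\delta^2 = 0$, by (b). Since $\cD^2$ is $\Omega(A)$-linear, the second is zero if and only if $\cD^2 = 0$, by (a). So flat superconnections correspond to differentials that extend $d_A$ and have linear $\delta y^\mu$. By Lemma \ref{lemma:linear}, these are the $\VB$--algebroid structures.
\end{proof}

This is the same bijection as in \cite{gm}. Indeed, the $E$- and $C$-components of \eqref{eq:structure} are
\begin{align*}
\sum (d_D e^p)\,\varepsilon_p &= -\sum e^p\, \nabla^s \varepsilon_p - \sum c^j\, \partial\alpha_j, \\
\sum (d_D c^j)\,\alpha_j &= \sum e^p\, \Omega\varepsilon_p + \sum c^j \wedge \nabla^c\alpha_j.
\end{align*}
Comparison with \eqref{eq:de} and \eqref{eq:dc} gives the following identities on frames, and hence on all sections by the Leibniz rule:
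\begin{equation}\label{eq:dictionary}
\begin{aligned}
\rho(\alpha)\ell &= -\langle \ell, \partial\alpha\rangle, & \qquad \rho(\hat X)\ell &= (\nabla^{s})^*_X\, \ell, \\
[\hat X,\alpha] &= \nabla^c_X \alpha, & \Omega_{X,Y} &= \hat{[X,Y]} - [\hat X,\hat Y].
\end{aligned}
\end{equation}
Here $\ell \in \Gamma(E^*)$ is viewed as a linear function on $E$. These are the formulas that define $\partial$, $\nabla^s$, $\nabla^c$, and $\Omega$ in \cite[\S\S 4.2--4.4]{gm}.

\begin{ex}\label{ex:cartan}
For $A = TM$ and $D = TE$, a decomposition is a linear connection $\nabla$ on $E$, and $\partial = -\mathrm{id}$. The structure equation becomes Cartan's pair of equations $d^\nabla \mathbf e = \mathbf c$ and $d^\nabla \mathbf c = \Omega\,\mathbf e$ for the connection form $\mathbf c$.
\end{ex}

\subsection{Morphisms}
Let $D$ and $D'$ be decomposed $\VB$--algebroids over $A$, with superconnections $\cD$ and $\cD'$. Formulas \eqref{eq:psi} and \eqref{eq:u} match the DVB morphisms $\Psi : D \to D'$ with the $\Omega(A)$-linear maps $u$ of degree $0$. This matching respects composition, and it can be written as
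\begin{equation}\label{eq:pullback}
\Psi^*\tau' = u\tau.
\end{equation}

\begin{prop}\label{prop:morphisms}
The map $\Psi$ is a Lie algebroid morphism if and only if $u\cD = \cD' u$.
\end{prop}
\begin{proof}
Apply $\cD'_{d_D}$ to \eqref{eq:pullback}. Using the structure equation of $D'$ on the left and that of $D$ on the right, we obtain
\[
\sum \big((d_D\Psi^* - \Psi^* d_{D'})\, y'^{\mu}\big)\, s'_\mu = \sum (-1)^{|y^\mu|}\, y^\mu\, (\cD' u - u\cD)\, s_\mu.
\]
The operator $d_D\Psi^* - \Psi^* d_{D'}$ is a derivation along $\Psi^*$ that vanishes on $\Omega(A)$. By (b), it is zero if and only if the left side is. The operator $\cD' u - u\cD$ is $\Omega(A)$-linear in the graded sense. By (a), it is zero if and only if the right side is.
\end{proof}

\subsection{The main theorem}
We can now collect the results.

\begin{thm}\label{thm:main}
Let $A \to M$ be a Lie algebroid.
\begin{enumerate}
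\item Every DVB $D$ with sides $A$ and $E$ and core $C$ has a horizontal lift. Each lift determines, by \eqref{eq:dictionary}, a bijection between $\VB$--algebroid structures on $D$ over $A$ and flat $A$-superconnections on $C[1] \oplus E$. The latter are the tuples $(\partial,\nabla^c,\nabla^s,\Omega)$ satisfying \eqref{eq:flat}.
\item Replacing the lift $\hat X$ by $\hat X + \sigma_X$ replaces $\cD$ by
\[
(1+\sigma)\,\cD\,(1+\sigma)^{-1} = \cD + [\sigma,\cD] + \tfrac12 [\sigma,[\sigma,\cD]] = \exp(\ad\sigma)\,\cD,
\]
and $(\ad\sigma)^3\cD = 0$.
\item $\VB$--algebroids over $A$ with side $E$ and core $C$, up to isomorphisms inducing the identity on $E$ and $C$, correspond bijectively to gauge equivalence classes of flat $A$-superconnections on $C[1] \oplus E$.
\item The category of $\VB$--algebroids over $A$ is equivalent to the category of flat $A$-superconnections on bundles concentrated in degrees $-1$ and $0$. In particular, their isomorphism classes correspond bijectively.
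\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Propositions \ref{prop:decomp} and \ref{prop:objects}, together with \S\ref{sec:lifts}.

In (2), the two decomposed $\VB$--algebroids are isomorphic by the map \eqref{eq:change}, for which $u = 1+\sigma$. Proposition \ref{prop:morphisms} then gives the new superconnection as $u\cD u^{-1}$. Since $\sigma^2 = 0$, we have $u^{-1} = 1-\sigma$ and $[\sigma,[\sigma,\cD]] = -2\sigma\cD\sigma$, and the remaining identities follow.

Finally, consider the functor that sends $\cD$ to its decomposed $\VB$--algebroid and $u$ to $\Psi$. It is essentially surjective by (1) and fully faithful by Proposition \ref{prop:morphisms}. Moreover, $\Psi$ induces the identity on $E$ and $C$ exactly when $u$ is a gauge transformation. This proves (3) and (4).
\end{proof}

\section{Regular \texorpdfstring{$\VB$}{VB}-algebroids}\label{sec:regular}

Gauge transformations leave $\partial$ unchanged. A $\VB$--algebroid, or its superconnection, is \emph{regular} if $\partial$ has constant rank. It is of \emph{type $0$} if $\partial = 0$, and of \emph{type $1$} if $\partial$ is invertible. These two cases can be read off from \eqref{eq:flat} and Theorem \ref{thm:main}(2).
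\begin{itemize}
\item In type $0$, both connections are flat and $\Omega$ is a cocycle. A gauge transformation fixes the connections and replaces $\Omega$ by $\Omega - d^\nabla\sigma$. The gauge classes are therefore the triples $(\nabla^c,\nabla^s,[\Omega])$.
\item In type $1$, an arbitrary $\nabla^c$ determines $\nabla^s$ and $\Omega$, and $d^\nabla\Omega = 0$ is the Bianchi identity. A gauge transformation adds the arbitrary term $\sigma_X\partial$ to $\nabla^c_X$. There is therefore exactly one gauge class for each $\partial$.
\end{itemize}

The $\VB$--algebroid of a direct sum $\cD_0 \oplus \cD_1$ is the fibre product $D_0 \oplus_A D_1$, since both projections are morphisms by Proposition \ref{prop:morphisms}. The next result is \cite[Theorem 6.6 and Corollary 6.7]{gm}. In place of the block matrix computations given there, we use two standard devices: the projection associated with a splitting homotopy \cite{bl}, and the intertwiner of a pair of projections \cite[Chapter I]{kato}.

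\begin{thm}
Every regular $\VB$--algebroid over $A$ is isomorphic to $D_0 \oplus_A D_1$, with $D_0$ of type $0$ and $D_1$ of type $1$. The summands are unique up to isomorphism. For a fixed $\partial : C \to E$ of constant rank, the gauge classes correspond bijectively to triples consisting of flat $A$-connections on $K := \ker\partial$ and $\nu := \coker\partial$ and a class in $H^2(A;\Hom(\nu,K))$.
\end{thm}
\begin{proof}
Let $I := \im\partial$. Choose splittings $C = K \oplus I$ and $E = \nu \oplus I$ in which $\partial$ is the identity on $I$. Then $\cE = \cE_0 \oplus \cE_1$, where $\cE_0 = K[1] \oplus \nu$ and $\cE_1 = I[1] \oplus I$. Let $b : E \to C$ be zero on $\nu$ and the identity on $I$, and extend it to a graded $\Omega(A)$-linear operator of degree $-1$. It takes values in $C$-valued forms and kills them, so $b^2 = 0$ and $b\cD b = b\partial b = b$. Together with $\cD^2 = 0$, this shows that
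\[
P := \cD b + b\cD
\]
is an $\Omega(A)$-linear idempotent commuting with $\cD$. Its leading part $P_0 = \partial b + b\partial$ is the projection onto $\cE_1$. Hence
\[
u := P_0P + (1-P_0)(1-P)
\]
is a gauge transformation, and $uP = P_0 u$. It follows that $u\cD u^{-1}$ commutes with $P_0$, so it is a direct sum $\cD_0 \oplus \cD_1$ of types $0$ and $1$.

Now let $v$ be an isomorphism from $\cD_0 \oplus \cD_1$ to another such sum $\cD_0' \oplus \cD_1'$. Its diagonal blocks are morphisms $\cD_i \to \cD_i'$. Their leading parts are the maps that the leading part of $v$ induces on $\ker\partial$ and $\coker\partial$ (for $i=0$), and on $C/\ker\partial$ and $\im\partial$ (for $i=1$). These maps are invertible, so the blocks are isomorphisms. If $v$ is a gauge transformation, then so are the blocks, whichever splittings were used. Thus the gauge class of $\cD$ determines, and is determined by, those of $\cD_0$ and $\cD_1$. These were listed above.
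\end{proof}

\begin{thebibliography}{99}

\bibitem{ac}
C.~Arias Abad and M.~Crainic.
\newblock Representations up to homotopy of Lie algebroids.
\newblock {\em J. Reine Angew. Math.}, 663:91--126, 2012.

\bibitem{bl}
D.~W. Barnes and L.~A. Lambe.
\newblock A fixed point approach to homological perturbation theory.
\newblock {\em Proc. Amer. Math. Soc.}, 112:881--892, 1991.

\bibitem{bgv}
A.~J. Bruce, J.~Grabowski, and L.~Vitagliano.
\newblock Representations up to homotopy from weighted Lie algebroids.
\newblock {\em J. Lie Theory}, 28, 2018. arXiv:1705.02114.

\bibitem{bch}
H.~Bursztyn, A.~Cabrera, and M.~del Hoyo.
\newblock Vector bundles over Lie groupoids and algebroids.
\newblock {\em Adv. Math.}, 290:163--207, 2016.

\bibitem{cd}
A.~Cabrera and T.~Drummond.
\newblock Van Est isomorphism for homogeneous cochains.
\newblock {\em Pacific J. Math.}, 287:297--336, 2017.

\bibitem{djo}
T.~Drummond, M.~Jotz Lean, and C.~Ortiz.
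\newblock $\VB$-algebroid morphisms and representations up to homotopy.
\newblock {\em Differential Geom. Appl.}, 40:332--357, 2015.

\bibitem{gr}
J.~Grabowski and M.~Rotkiewicz.
\newblock Higher vector bundles and multi-graded symplectic manifolds.
\newblock {\em J. Geom. Phys.}, 59:1285--1305, 2009.

\bibitem{gm}
A.~Gracia-Saz and R.~A. Mehta.
\newblock Lie algebroid structures on double vector bundles and representation theory of Lie algebroids.
\newblock {\em Adv. Math.}, 223:1236--1275, 2010. arXiv:0810.0066.

\bibitem{kato}
T.~Kato.
\newblock {\em Perturbation theory for linear operators}.
\newblock Springer, Berlin, 1966.

\bibitem{mackenzie}
K.~C.~H. Mackenzie.
\newblock {\em General theory of Lie groupoids and Lie algebroids}.
\newblock Cambridge University Press, Cambridge, 2005.

\bibitem{mehta}
R.~A. Mehta.
\newblock Lie algebroid modules and representations up to homotopy.
\newblock {\em Indag. Math.}, 25:1122--1134, 2014.

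\bibitem{mp}
E.~Meinrenken and J.~Pike.
\newblock The Weil algebra of a double Lie algebroid, 2019.
\newblock arXiv:1901.00230.

\bibitem{obster}
L.~Obster.
\newblock Fat Lie theory, 2026.
\newblock arXiv:2603.08176.

\bibitem{vaintrob}
A.~Yu. Va\u{\i}ntrob.
\newblock Lie algebroids and homological vector fields.
\newblock {\em Uspekhi Mat. Nauk}, 52(2):161--162, 1997.

\end{thebibliography}
\end{document}
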